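\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\title{Torsion multisections of the Beauville--Mukai system of a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newenvironment{Dem}{\noindent\textit{Proof.}}{\hfill$\Box$\medskip}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\maketitle

\section{Introduction}

Let $(S,H)$ be a very general polarized complex $K3$ surface of genus $g\geq 2$, so that $\Pic S=\mathbb{Z}H$ and $H^2=2g-2$, and let $B=|H|\simeq\mathbb{P}^g$. We write $C_b$ for the curve corresponding to $b\in B$, $\Delta\subset B$ for the discriminant hypersurface, and $J\to U=B\setminus\Delta$ for the relative Jacobian. The curves $C_b$ are all integral, and their compactified Jacobians of degree $0$ form the Beauville--Mukai system $\pi:M\to B$. The variety $M$ is smooth, projective and symplectic \cite{Mu}, and $\pi$ is a Lagrangian fibration \cite{Be}.

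For $n\geq2$, the torsion multisection of order $n$ is the closure $X_n\subset M$ of the set of points of exact order $n$ in $J$. It is a constant cycle Lagrangian subvariety (see \cite{Li}, \S3). It is irreducible, because the monodromy group of $J\to U$ is $Sp(2g,\mathbb{Z})$. For $g\geq3$ this is \cite{FMOS}, Prop.~4.4. For $g=2$ it holds because the braid monodromy of a smooth plane sextic is the whole braid group.

On an elliptic $K3$ surface, the genus of the analogous curves is estimated in \cite{BT} as a step towards the potential density of rational points. In higher dimension, the results of \cite{AV} and \cite{Br} give varieties of general type when all the $n$-torsion points are adjoined and $n$ is large. To our knowledge the Kodaira dimension of $X_n$ itself has remained open, apart from classical cases such as $g=n=2$, where $X_n$ is birational to the symmetric square of a plane sextic.

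We prove here that $X_n$ is of general type for every $g\geq2$ and every $n\geq2$ (Proposition~\ref{main}).

\section{The theta function of a Lazarsfeld--Mukai bundle}

Let $g-\delta(b)$ be the geometric genus of $C_b$. We shall use two facts about the singular members of $B$.
\begin{itemize}
\item[(S)] If $W\subset B$ is an irreducible subvariety and $b\in W$ is general, then $\codim W\geq\delta(b)$. If equality holds, $C_b$ is nodal (\cite{C2}, and \cite{C1} for rational curves).
\item[(N)] If $C_b$ is nodal with $\delta$ nodes, there are analytic coordinates $t_1,\dots,t_g$ at $b$ such that the universal curve has equation $xy=t_i$ near the $i$-th node, and $\Delta=\{t_1\cdots t_\delta=0\}$. Indeed $T_bB=H^0(\omega_{C_b})$, and the nodes of an irreducible curve impose independent conditions on this space.
\end{itemize}
In particular a general curve in $\Delta$ has a single node, and the local monodromy around $\Delta$ is a transvection.

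The bundle in the next statement is the one introduced in \cite{La}. For the stability of its restrictions, compare \cite{AFO}.

\begin{Pro}\label{bundle}
There is a vector bundle $E$ of rank $2$ on $S$, with $\det E=\cO_S(H)$, which has the following properties.\\
a) The integer $m=\chi(E)$ satisfies $2m>g+1$.\\
b) For a general curve $C$ in $B$ we have $H^0(E|_C)\neq0$, and $H^0(E|_C\otimes\eta)=0$ for general $\eta\in\Pic^0C$.
\end{Pro}
\begin{Dem}
\emph{a)} Take a smooth curve $C_0$ in $B$ and a complete base point free pencil $A$ of degree $d$ on it. For $g\geq3$ we take $d$ minimal, so that $d\leq(g+3)/2$. For $g=2$ we take $d=3$. Let $E$ be the dual of the kernel of $H^0(A)\otimes\cO_S\to A$. Then $\det E=\cO_S(H)$, $c_2(E)=d$, and there is an exact sequence
$$0\to\cO_S^{2}\to E\to\omega_{C_0}\otimes A^{-1}\to0 .$$
It gives $H^0(E(-H))=0$ and $h^0(E)=g+3-d$. By Riemann--Roch we also have $m=g+3-d$, so $2m-g-1=g+5-2d>0$.

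\emph{b)} The first assertion follows from $H^0(E(-H))=0$. By a theorem of Raynaud \cite{Ra}, a semistable bundle of rank $2$ and Euler characteristic $0$ on a smooth curve has no sections after a general twist of degree $0$. So it is enough to see that $E|_C$ is semistable.

Suppose that $E|_C$ has a quotient line bundle $Q$ of degree $q\leq g-2$. The kernel $E'$ of $E\to Q$ is a vector bundle with trivial determinant and $c_2(E')=d+q-2g+2$. It is self-dual, so
$$2h^0(E')\geq\chi(E')=4-c_2(E')\geq m+1 .$$
Since $H^0(E'(-H))=0$ and $\Pic S=\mathbb{Z}H$, a non-zero section of $E'$ has finitely many zeros. Hence $c_2(E')\geq0$ and $d\geq g$, which is impossible for $g\geq4$.

If $g=3$, then $d=3$ and $c_2(E')=0$. So $E'$ has a nowhere vanishing section, and $E'\simeq\cO_S^2$. If $g=2$, then $h^0(E')\geq2=h^0(E)$. The injection $\cO_S^2\to E$ then factors through $E'$, and comparing determinants gives again $E'\simeq\cO_S^2$. In both cases $C$ is the divisor of $\sigma_1\wedge\sigma_2$ for two sections $\sigma_1,\sigma_2$ of $E$. As $h^0(E)=g$ in these cases, such curves form a family of dimension at most $2(g-2)<g$, so $C$ is not general.
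\end{Dem}

For a family of nodal curves over a base $T$, we denote by $\lambda$ the determinant of cohomology and by $\langle\,,\rangle$ the Deligne pairing (\cite{De}, \S\S6--7; see also \cite{ACG}, XIII.5). If $L$ is a line bundle and $V$ a bundle of rank $2$ on the family, there is an isomorphism
$$\lambda(L\otimes V)\otimes\lambda(V)^{-1}\simeq\langle L,\,L\otimes\det V\otimes\omega^{-1}\rangle,$$
compatible with base change. Signs will play no role.

On the universal curve over $B$, the bundle $\det E\otimes\omega^{-1}$ comes from $B$. The resolution of the universal curve in $S\times B$ gives $\lambda(E)=\cO_B(\chi(E(-H)))=\cO_B(m)$. So for $T\to B$ and $L$ of relative degree $0$ we obtain
\begin{equation}\label{det}
\lambda(L\otimes E)^{-1}\simeq\langle L,L\rangle^{-1}\otimes\cO_B(-m).
\end{equation}
As $L\otimes E$ has Euler characteristic $0$ on the fibres, the left-hand side has a canonical section. It vanishes exactly where $H^0(L\otimes E)\neq0$.

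These objects do not change when $L$ is twisted by a line bundle from $T$. Thus $\langle L,L\rangle^{-1}$ defines a line bundle $\cL$ on $J$, trivialized along the zero section, and we get a section
$$s\in H^0(J,\cL\otimes\pi^*\cO_B(-m)).$$
On each fibre $\cL$ is $\cO(2\Theta)$, with $\Theta$ a symmetric theta divisor.

\begin{Pro}\label{nonzero}
If $p$ is prime, $s$ does not vanish identically on $X_p$.
\end{Pro}
\begin{Dem}
Assume that it does, and let $b\in U$ be general. By Proposition~\ref{bundle}, $s|_{J_b}$ is non-zero and vanishes at the origin. Hence it vanishes on all of $J_b[p]$. Multiplying by a section of $\cO((p-2)\Theta)$, we find a non-zero section of $\cO(p\Theta)$ vanishing on $J_b[p]$. The space of such sections is stable under the theta group, which acts irreducibly on $H^0(\cO(p\Theta))$ (\cite{BL}, Ch.~6). So it is the whole space. This is absurd, since $|p\Theta|$ has no base points.
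\end{Dem}

Let $T$ be a smooth variety with a dominant, generically finite morphism to $B$, and let $\eta\in J(\mathbb{C}(T))$ satisfy $n\eta=0$. The bimultiplicativity of the pairing gives $\cL^{n^2}\simeq[n]^*\cL$, hence a trivialization of $\eta^*\cL^{n^2}$. Through it, $s(\eta)^{n^2}$ is a rational section of the pull-back of $\cO_B(-mn^2)$, regular over $U$. For a prime divisor $D\subset T$ we put
$$\ord_Ds(\eta)=\frac1{n^2}\ord_D\bigl(s(\eta)^{n^2}\bigr)\in\mathbb{Q}\cup\{+\infty\}.$$

\begin{Pro}\label{node}
Suppose that $D$ dominates a component of $\Delta$, with ramification index $e$.\\
a) If $e=1$, then $\ord_Ds(\eta)\geq0$.\\
b) If $e=2$, then $\ord_Ds(\eta)\geq-\frac12$.
\end{Pro}
\begin{Dem}
We work over the strict henselization of $\cO_{T,D}$. The family of curves has a section, so $\eta$ is a line bundle on the generic fibre. The special fibre is irreducible with one node, of thickness $e$.

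\emph{a)} The total space is regular, so $\eta$ extends to a line bundle $L$, and $L^n$ is trivial. The trivialization of $\langle L,L\rangle^{n^2}$ therefore extends over the closed point. The canonical section of (\ref{det}) is regular, whence the assertion.

\emph{b)} Blowing up the node gives a regular nodal model, with an exceptional curve $\Gamma$ of self-intersection $-2$. Its dualizing sheaf is the pull-back of the former one and $\lambda(E)$ is unchanged, so (\ref{det}) still holds. Extend $\eta$ to a line bundle $L$ on this model. After twisting by a multiple of $\Gamma$ we have $L\cdot\Gamma\in\{0,-1\}$. Then $L^n\simeq\cO(k\Gamma)$, where $k=0$ or $k=n/2$. The generic trivialization of
$$\langle L,L\rangle^{n^2}\simeq\langle\cO(k\Gamma),\cO(k\Gamma)\rangle$$
has order $(k\Gamma)^2=-2k^2$ at the closed point. The canonical section of (\ref{det}) is again regular, so $\ord_Ds(\eta)\geq-2k^2/n^2\geq-\frac12$.
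\end{Dem}

\section{The points of order two}

Duality $\cG\mapsto\mathcal{H}om(\cG,\cO_{C_b})$ defines a regular involution $\iota$ of $M$ over $B$, which acts as $-1$ on $J$. Its fixed locus is studied in \cite{FMOS}, \S4. Let $F$ be the closure of $J[2]$, that is, the union of $X_2$ and the zero section. It is a union of components of the fixed locus, so it is smooth and projective of dimension $g$.

Let $P\subset M$ be the open set of line bundles. It is a group scheme over $B$, acting on $M$ by tensor product. Each fibre $M_b$ is irreducible of dimension $g$ \cite{AIK}, so $\dim(M_b\setminus P_b)\leq g-1$.

\begin{Pro}\label{rank}
Let $b\in B$ and $\delta=\delta(b)$.\\
a) At each point of $F_b$ the differential of $\pi|_F$ has rank at least $g-\delta$.\\
b) If $\delta\geq1$, then $\dim F_b\leq\delta-1$. If $C_b$ is nodal, then $F_b$ is finite.
\end{Pro}
\begin{Dem}
\emph{a)} Let $\nu$ be the normalization of $C_b$, and let $f\in M_b$ correspond to the sheaf $\cG$. If $L\otimes\cG\simeq\cG$, we pull back by $\nu$ and divide by the torsion to see that $\nu^*L$ is trivial. So the orbit $P_b\cdot f$ has dimension at least $g-\delta$.

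We recall the usual argument which shows that this dimension is the rank of $d\pi_f$. The Hamiltonian vector fields of local functions on $B$ are vertical, and translation invariant on the smooth fibres. Along the zero section, where $\pi$ is smooth, they give an isomorphism $T^*B\simeq\mathrm{Lie}(P/B)$. They coincide with the corresponding vector fields of the action over $U$, hence everywhere. At $f$ they span a space whose dimension is the rank of $d\pi_f$.

Now let $f\in F_b$, and write $T_fM=T^+\oplus T^-$ for the eigenspaces of $\iota$. We have $T^+=T_fF$. Since $\pi\iota=\pi$, the map $d\pi_f$ vanishes on $T^-$. So $\pi|_F$ and $\pi$ have the same rank at $f$.

\emph{b)} Let $Y$ be a component of $F_b$ of positive dimension, with its reduced structure, and let $f$ be a smooth point of $Y$. The group $P_b[2]$ is finite, so $Y\subset M_b\setminus P_b$. The relation $\iota(L\otimes\cG)=L^{-1}\otimes\iota(\cG)$ shows that the tangent space to the orbit of $f$ lies in $T^-$, whereas $T_fY\subset T^+$. Hence the action map $P_b\times Y\to M$ has rank at least $g-\delta+\dim Y$ at $(\cO,f)$. Its image lies in $M_b\setminus P_b$, so $\dim Y\leq\delta-1$.

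If $C_b$ is nodal, every sheaf in $M_b$ has the form $\mu_*L$, with $\mu$ a partial normalization and $L$ a line bundle. Its dual is $\mu_*(L^{-1}(-G))$, where $G$ is the preimage of the normalized nodes. The equation $L^2\simeq\cO(-G)$ has finitely many solutions.
\end{Dem}

Let $j$ be the Jacobian determinant of $\pi|_F$, a section of $K_F\otimes\pi^*K_B^{-1}$. We also write $\Delta$ for a reduced equation of the discriminant. On $F$ we regard $s^4$ as a rational section of $\pi^*\cO_B(-4m)$.

\begin{Pro}\label{regular}
The sections $j^2s^4$ and $\Delta\, s^4$ are regular on $F$.
\end{Pro}
\begin{Dem}
They are regular over $U$ and $F$ is smooth. So it suffices to consider a prime divisor $D\subset F$ whose image $W$ lies in $\Delta$. Let $k=\codim W$, and let $b\in W$ be general. Then $\dim F_b\geq k-1$, and Proposition~\ref{rank} \emph{b)} gives $k\leq\delta(b)$. By (S) the curve $C_b$ is nodal. Hence $F_b$ is finite and $k=1$.

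A transvection has order at most $2$ modulo $2$, so the ramification index $e$ along $D$ is $1$ or $2$. We have $\ord_Dj=e-1$ and $\ord_D\Delta=e$, and we conclude by Proposition~\ref{node}.
\end{Dem}

The next inequality carries these bounds over to torsion points of any order.

\begin{Pro}\label{sup}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$, with $\Theta$ symmetric. Give $\cO(2\Theta)$ a hermitian metric with translation invariant curvature. For all $\sigma\in H^0(\cO(2\Theta))$ and $z\in A$,
$$\|\sigma(z)\|^2\leq2^{-g}\sum_{x\in A[2]}\|\sigma(x)\|^2 .$$
\end{Pro}
\begin{Dem}
Let $(\sigma_i)$ be an orthonormal basis for the $L^2$ norm, and put $\beta(z)=\sum_i\|\sigma_i(z)\|^2$. By Cauchy--Schwarz, $\|\sigma(z)\|^2\leq\beta(z)\|\sigma\|_{L^2}^2$.

The isometric lifts of the translations by $A[2]$ act unitarily and irreducibly on $H^0(\cO(2\Theta))$, which has dimension $2^g$. Thus $\beta$ is invariant under $A[2]$. By Schur's lemma, the invariant form $\sum_x\|\sigma(x)\|^2$ is a multiple of $\|\sigma\|_{L^2}^2$. Taking traces, we find
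$$\sum_{x\in A[2]}\|\sigma(x)\|^2=2^g\beta(0)\,\|\sigma\|_{L^2}^2 .$$

It remains to show that $\beta(z)\leq\beta(0)$. Let $\tau=\tau_1+i\tau_2$ be a period matrix, and write $z=\tau u+v$ with $u,v\in\mathbb{R}^g$. We omit transposes. The functions
$$\theta_\epsilon(z)=\sum_{a\in\mathbb{Z}^g+\epsilon}e^{2\pi i(a\tau a+2az)},\qquad\epsilon\in\tfrac12\mathbb{Z}^g/\mathbb{Z}^g,$$
form an orthogonal basis and have the same norm. So, up to a positive constant, $\beta(z)$ is $e^{-4\pi u\tau_2u}\sum_\epsilon|\theta_\epsilon(z)|^2$. This is a sum over the pairs $a,a'\in\frac12\mathbb{Z}^g$ with $a-a'\in\mathbb{Z}^g$. The vectors $k=a-a'$ and $l=a+a'$ run independently through $\mathbb{Z}^g$, and the sum becomes
$$\sum_{k}e^{-\pi k\tau_2k+4\pi ikv}\sum_{l}e^{-\pi(l+2u)\tau_2(l+2u)+2\pi ik\tau_1(l+2u)} .$$
Poisson summation in $l$ turns it into
$$(\det\tau_2)^{-1/2}\sum_{k,l}e^{-\pi k\tau_2k-\pi(l-\tau_1k)\tau_2^{-1}(l-\tau_1k)}\;e^{4\pi i(lu+kv)} .$$
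This Fourier series has positive coefficients, so it is largest at $u=v=0$.
\end{Dem}

\section{The canonical class}

As in \cite{HM}, we obtain pluricanonical forms from an effective divisor, and then show that they extend to a smooth model.

\begin{Pro}\label{main}
For all $g\geq2$ and $n\geq2$, the variety $X_n$ is of general type.
\end{Pro}
\begin{Dem}
Let $p$ be a prime factor of $n$. Multiplication by $n/p$ gives a dominant, generically finite rational map from $X_n$ to $X_p$, so we may assume that $n=p$.

Let $X$ be a smooth projective model of $X_p$ with a morphism $\varphi:X\to B$. Let $j_\varphi$ be the Jacobian determinant of $\varphi$, and let $\eta\in J(\mathbb{C}(X))$ be the tautological point of order $p$. Since $K_B=\cO_B(-g-1)$, each non-zero $R\in H^0(B,\cO_B(2m-g-1))$ defines a rational section
$$\omega_R=\bigl(R\,j_\varphi\,s(\eta)^2\bigr)^{p^2}$$
of $K_X^{p^2}$. It is non-zero by Proposition~\ref{nonzero}, and regular by the lemma below. The quotients of these sections are the functions $(R/R')^{p^2}$. As $2m-g-1>0$, they generate a field of transcendence degree $g$.
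\end{Dem}

\begin{Lem}
For every prime divisor $D\subset X$ we have
$$\ord_Dj_\varphi+2\ord_Ds(\eta)\geq0 .$$
\end{Lem}
\begin{Dem}
Let $W=\varphi(D)$. If $W$ meets $U$, both terms are non-negative, so we assume that $W\subset\Delta$.

Choose a smooth variety $Z$, generically finite over $X$, such that all the points of $J[2]$ are defined over $\mathbb{C}(Z)$, together with a prime divisor $D'\subset Z$ dominating $D$. Let $r$ be the ramification index of $D'$ over $D$. We write $\ord$ for $\ord_{D'}$.

Fix a hermitian metric on $\cO_B(1)$. On each fibre of $J$, give $\cL$ the metric with translation invariant curvature which is normalized at the origin. The isomorphisms $\cL^{k^2}\simeq[k]^*\cL$ are then isometries. Let $\zeta$ be a local equation of $D'$ at a general point. For a torsion point $\xi\in J(\mathbb{C}(Z))$, either $s(\xi)$ is identically zero, or $\|s(\xi)\|$ lies between two positive multiples of $|\zeta|^{\ord s(\xi)}$ near that point. By Proposition~\ref{sup} there is therefore a point $x\in J[2](\mathbb{C}(Z))$ with $\ord s(\eta)\geq\ord s(x)$.

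We view $x$ as a rational map from $Z$ to $F$. It is defined at the general point of $D'$, and Proposition~\ref{regular} gives
\begin{equation}\label{bounds}
2\ord s(\eta)\geq-\ord x^*j,\qquad 2\ord s(\eta)\geq-\tfrac12\ord\Delta .
\end{equation}

\emph{a) Case $\codim W=1$.} Let $e$ be the ramification index of $\varphi$ along $D$, so that $\ord_Dj_\varphi=e-1$. If $e=1$, we apply Proposition~\ref{node} \emph{a)}. If $e\geq2$, the second inequality of (\ref{bounds}), divided by $r$, gives $2\ord_Ds(\eta)\geq-e/2\geq1-e$.

\smallskip
For the two remaining cases, take a general point of $D'$. Let $f\in F$ be its image under $x$, and let $b=\pi(f)$, which is a general point of $W$. For a $g$-form $\omega$ on $Z$ near the chosen point, put $\ell(\omega)=1+\ord\omega$. A wedge product of logarithmic differentials has at most a simple pole along $D'$. Hence, for holomorphic functions $y_1,\dots,y_g$,
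\begin{equation}\label{log}
\ell(dy_1\wedge\dots\wedge dy_g)\geq\sum_i\ord y_i .
\end{equation}
Let $\Omega$ be the pull-back to $Z$ of a local generator of $K_B$ at $b$. Then $\ell(\Omega)=r(1+\ord_Dj_\varphi)$, and what we have to prove is
\begin{equation}\label{goal}
\ell(\Omega)+2\ord s(\eta)\geq r .
\end{equation}
A function near $b$ which vanishes on $W$ also vanishes on $D$, so it has order at least $r$ along $D'$. By (S), either $\codim W>\delta(b)$ or $\codim W=\delta(b)$.

\smallskip
\emph{b) Case $\codim W>\delta(b)$.} By Proposition~\ref{rank} \emph{a)}, the image of the differential of $\pi|_F$ at $f$ is not contained in $T_bW$. So there is a function $h$ near $b$, vanishing on $W$, such that $y_1=h\circ\pi$ belongs to a coordinate system $y_1,\dots,y_g$ of $F$ at $f$. By (\ref{log}),
$$\ell(\Omega)=\ord x^*j+\ell\bigl(x^*(dy_1\wedge\dots\wedge dy_g)\bigr)\geq\ord x^*j+r .$$
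The first inequality of (\ref{bounds}) now gives (\ref{goal}).

\smallskip
\emph{c) Case $\codim W=\delta(b)\geq2$.} By (S) the curve $C_b$ is nodal. Put $\delta=\delta(b)$ and take the coordinates of (N). The functions $t_1,\dots,t_\delta$ vanish on $W$, since the curves of $W$ near $b$ also have $\delta$ nodes. By (\ref{log}) and the second inequality of (\ref{bounds}),
$$\ell(\Omega)+2\ord s(\eta)\geq\sum_{i=1}^{\delta}\ord t_i-\frac12\sum_{i=1}^{\delta}\ord t_i\geq\frac{\delta r}{2}\geq r .$$
\end{Dem}

\begin{Pro}
Let $Y$ be a smooth projective variety with a dominant rational map to $B$. Suppose that $Y$ is rationally connected, or that it has dimension $g$ and is not of general type. Then the group $J(\mathbb{C}(Y))$ is torsion free.
\end{Pro}
\begin{Dem}
A point of order $n\geq2$ would define a dominant rational map from $Y$ to $X_n$. In both cases this contradicts Proposition~\ref{main}.
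\end{Dem}

Some hypothesis on $S$ is necessary. Let $S$ be the minimal resolution of the quotient of a projective $K3$ surface by a symplectic automorphism of order $n$, and let $H$ come from a very ample class on the quotient. A general curve of $|H|$ then carries a distinguished connected cyclic \'etale cover of degree $n$, so $X_n$ has a rational component.

\end{document}
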